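\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\PK}{\mathrm{PK}}
\newcommand{\I}{\mathbb{I}}

\begin{document}
\title{Stick-breaking stable Poisson-Kingman processes\\ given the total mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
James~\cite{James19} obtained stick-breaking representations for a Pitman-Yor process conditioned on the species sampling size. These laws are particular mixtures of the distributions $\PD(\alpha|t)$ of the normalized jumps of an $\alpha$-stable subordinator with total mass $t$. We give a representation for every $\alpha\in(0,1)$ and every mixture, including $\PD(\alpha|t)$ itself, and hence for all Gibbs-type priors of positive index. The remaining mass is paired with a latent angle, and each new stick is an explicit function of this pair and eight uniform variables. The function involves no rejection loop, integration or inversion, and the number of elementary operations in it is bounded by an absolute constant. If no initial angle is given, a single rejection step of absolutely bounded mean cost starts the recursion. It follows that the first passage of a stable subordinator can be sampled at bounded cost, which removes the logarithmic factor in a bound of Chi~\cite{Chi}. For rational $\alpha$ we also give an algebraic recursion in beta and gamma variables. We show that an algebraic formula with no latent variable, such as that of Aldous and Pitman, exists only when $\alpha=1/2$.
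\end{abstract}

\section{Introduction}
Let $(P_\ell)$ be a random decreasing sequence of masses with sum one, and let $F$ be the random distribution function that puts these masses at iid uniform locations. In Bayesian statistics and machine learning, $F$ is usually handled through the size-biased permutation of its masses, written in stick-breaking form as
\begin{equation}\label{stick}
\tilde P_k=(1-W_k)\prod_{i=1}^{k-1}W_i,\qquad k=1,2,\ldots.
\end{equation}
For the Pitman-Yor process, where $(P_\ell)\sim\PD(\alpha,\theta)$, the $W_k$ are independent $\mathrm{Beta}(\theta+k\alpha,1-\alpha)$ variables~\cite{PPY,PY}. For other laws they are dependent, and one would like to build them from simple independent variables.

James~\cite{James19} did this for the law $\mathbb P^{[m]}_\alpha(\lambda)$ of a $\PD(\alpha,0)$ sequence given that $m$ individuals have been sampled by time $\lambda$. The case $m=0$ is the normalized generalized gamma process, see also~\cite{James13}. For $m=0,1$ his formulas need only beta and exponential variables. For general $m$, in \cite[Theorem 4.1]{James19}, each stick also needs a generalized gamma variable and discrete variables whose laws involve generalized Stirling numbers of order up to $m$.

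These laws belong to the family of $\alpha$-stable Poisson-Kingman distributions, which are the mixtures over $t$ of the laws $\PD(\alpha|t)$ recalled below. By~\cite{GP}, this is the family of Gibbs-type priors with index $\alpha\in(0,1)$. For $\alpha=1/2$ the whole family is covered by a formula of Aldous and Pitman~\cite[Corollary 5]{AP}. Its use for priors is discussed in \cite{James19} and by Cerquetti~\cite{Cer}, who notes that it does not extend to general $\alpha$. Favaro, Lomeli, Nipoti and Teh~\cite{FLNT} gave a representation for rational $\alpha\le1/2$. For general $\alpha$ the densities of the $W_k$ are known~\cite{PPY,Pit03}, but they involve the stable density. See~\cite{FLNNPT} for normalized random measures.

Our goal is one representation for the whole family, whose complexity depends on none of the parameters. This is Theorem~\ref{main}. It uses a fixed formula of bounded length at each step, and the mixing distribution enters only through the initial state. Section~\ref{rational} gives a second, algebraic, representation for all rational $\alpha$. It also shows that algebraic formulas cannot do without a latent state unless $\alpha=1/2$.

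\begin{rem}
The law of $W_1$ under $\PD(\alpha|t)$ is also that of the scaled undershoot of a stable subordinator at a given first passage time. Exact rejection samplers for it were found in that setting by Gonz\'alez C\'azares, Lin and Mijatovi\'c~\cite{GLM} and by Chi~\cite{Chi}. The best bound we know of on their expected cost is Chi's $O(1+|\log(1-\alpha)|)$. Corollary~\ref{passage} replaces it by a deterministic constant.
\end{rem}

\subsection{Poisson-Kingman distributions and size-biased deletion}
Throughout, $0<\alpha<1$ and
\[
\delta=1-\alpha,\qquad b=\delta/\alpha .
\]
Let $S_\alpha$ have Laplace transform $e^{-\lambda^\alpha}$ and density $f_\alpha$. Let $S_{\alpha,\theta}$ have density proportional to $t^{-\theta}f_\alpha(t)$, and let $G_x$ denote a $\mathrm{Gamma}(x,1)$ variable. The law $\PD(\alpha|t)$ is that of the ranked and normalized jumps on $[0,1]$ of the stable subordinator, given that their sum $S_\alpha$ equals $t$. For a probability distribution $\gamma$ on $(0,\infty)$, set $\PK(\rho_\alpha,\gamma)=\int\PD(\alpha|t)\gamma(dt)$.

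We use the following result of Perman, Pitman and Yor~\cite{PPY}, see also~\cite{Pit03}. Let $(T_k,k\ge0)$ be the Markov chain with $T_0\sim\gamma$ and transition density
\begin{equation}\label{PPYkernel}
\mathbb P(T_k\in ds\mid T_{k-1}=t)=\frac{\alpha}{\Gamma(\delta)}\,\frac{(t-s)^{-\alpha}f_\alpha(s)}{tf_\alpha(t)}\,ds,\qquad 0<s<t.
\end{equation}
Then~(\ref{stick}), with $W_k=T_k/T_{k-1}$, is distributed as the size-biased permutation of $\PK(\rho_\alpha,\gamma)$. If $T_0\overset{d}=S_\alpha$, then $W_1,\ldots,W_n,T_n$ are independent, with $W_k\sim\mathrm{Beta}(k\alpha,\delta)$ and $T_n\overset d=S_{\alpha,n\alpha}$.

\subsection{Elementary operations}
An \emph{elementary operation} is an arithmetic operation, a comparison, or an evaluation of $\exp$, $\log$, or of $\sin$ or $\cos$ on $[0,\pi]$. The numbers $\alpha$, $\pi$ and $\Gamma(\delta)$ are treated as given. We write $x\lesssim y$ if $x\le Cy$ for an absolute constant $C$, which in particular does not depend on $\alpha$. We write $x\asymp y$ if $x\lesssim y\lesssim x$.

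The obstacle to an explicit form of~(\ref{PPYkernel}) is the factor $1/f_\alpha(t)$. The idea is to carry along an angle whose conditional law has the same normalizing constant. This angle supplies an event whose probability is a known multiple of $1/f_\alpha(t)$. One such event turns out to be enough for an exact step, and the step produces the next angle.

\begin{rem}
The step is a form of the acceptance-complement method of Kronmal and Peterson~\cite{KP}, which ordinarily requires a normalized density. Cancelling a normalizing constant by an auxiliary variable is familiar from~\cite{Moller}. Generators of fixed length were studied by Devroye~\cite{Dev96}, and recently by Greaves~\cite{Greaves}, who replaces constants such as $1/k!$ by bounded random weights with the correct mean.
\end{rem}

\section{The $\PD(\alpha|t)$ chain with a latent angle}
For $0<u<1$ set
\[
\mathsf s(u)=\frac{\sin\pi u}{\pi u},\qquad
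H(u)=\frac{\mathsf s(\delta u)\,\mathsf s(\alpha u)^{1/b}}{\mathsf s(u)^{1/\delta}},\qquad L(u)=\log H(u),
\]
and let $t(x)=\alpha(\delta/x)^b$. Kanter's representation~\cite{Kanter} states that
\begin{equation}\label{kanter}
S_\alpha\overset d=t(X),\qquad X=G_1/H(U),
\end{equation}
where $U$ is uniform on $(0,1)$ and independent of $G_1$. The density of $X$, and the conditional law of $U$ given $X=x$, are
\[
\varphi(x)=\int_0^1H(u)e^{-xH(u)}du,\qquad \nu_x(du)=\frac{H(u)e^{-xH(u)}}{\varphi(x)}\,du.
\]

\subsection{Properties of the function $H$}
Set $a=1-\delta^2=\alpha(1+\delta)$, $c=1-\alpha^2=\delta(1+\alpha)$ and
\[
y=y(u)=\frac{u^2}{1-u^2},\qquad A(y)=(1+ay)(1+cy)^{1/b}.
\]

\begin{lem}\label{H}
The function $H$ has the following properties.
\begin{enumerate}
\item[(i)] $H(0+)=1$, and $L$ and $H$ are increasing and convex.
\item[(ii)] $\displaystyle\Psi(u):=\int_0^uH=uH(u)\frac{\mathsf s(u)\mathsf s(\alpha u)}{\mathsf s(\delta u)}\asymp H(u)\frac{u(1+cy)}{(1+y)(1+ay)}$.
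\item[(iii)] $1+2\alpha\delta y\le A(y)^\delta\le1+3\alpha\delta y$.
\item[(iv)] $H(u)/A(y)$ is increasing in $u$, and $A(y)-1\le H(u)-1\lesssim A(y)-1$.
\end{enumerate}
\end{lem}
\begin{proof}
The product $\mathsf s(u)=\prod_{n\ge1}(1-u^2/n^2)$ gives
\[
L(u)=\sum_{j\ge1}\frac{\zeta(2j)}{j\delta}\,(1-\alpha^{2j+1}-\delta^{2j+1})\,u^{2j},
\]
as in \cite[Proposition 2.1]{Chi}. The coefficients are positive, which proves (i).

The equality in (ii) follows by integrating
\[
\frac{d}{d\theta}\,\frac{\sin^{1/\delta}(\alpha\theta)}{\sin^{1/b}\theta}
=\frac{\sin(\delta\theta)\sin^{1/b}(\alpha\theta)}{b\,\sin^{1/\delta}\theta}=\alpha^{1/\delta}H(\theta/\pi).
\]
For the estimate, use $\frac12(1-u^2)\le\mathsf s(u)\le1-u^2$ at $u$, $\alpha u$ and $\delta u$. The corresponding values of $1-u^2$ are $1$, $1+cy$ and $1+ay$, each divided by $1+y$.

For (iii), $A^\delta=(1+ay)^\delta(1+cy)^\alpha$ is at most $1+(\delta a+\alpha c)y=1+3\alpha\delta y$. By H\"older's inequality it is at least $1+a^\delta c^\alpha y$, and
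$a^\delta c^\alpha=\alpha\delta(1+1/\alpha)^\alpha(1+1/\delta)^\delta\ge2\alpha\delta$.

For (iv), the product formula gives $R:=H/A=\prod_{n\ge2}A(u^2/(n^2-u^2))$, which is increasing and at least $1$. By (iii), $\log A(y)\le3\alpha y$. Hence $\log R\le3\alpha u^2\sum_{n\ge2}(n^2-1)^{-1}=\frac94\alpha u^2$. Since $A(y)-1\ge ay\ge\alpha u^2$, we get $H-1=(A-1)R+R-1\lesssim A-1$.
\end{proof}

\subsection{The joint density of the next mass and angle}
Write $T_k=t(X_k)$. Then $(X_k)$ is an increasing Markov chain and
\begin{equation}\label{WX}
W_k=(X_{k-1}/X_k)^b.
\end{equation}
From now on $z>0$ denotes the current state of this chain. Set
\[
\tau(u)=zH(u),\qquad K(v)=\bigl(1-(1+v)^{-b}\bigr)^{-\alpha},\qquad \kappa=\Gamma(\delta)b^{-\alpha}.
\]
Note that $\kappa=\Gamma(1+\delta)\alpha^\alpha\delta^\delta\delta^{-2}\asymp\delta^{-2}$. For $0<u<1$ and $g>0$ define
\begin{equation}\label{chi}
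\chi_z(u,g)=K\bigl(g/\tau(u)\bigr)\,e^{z-\tau(u)}\,e^{-g}.
\end{equation}
Up to a change of variables, this is the function sampled in \cite{GLM,Chi}.

\begin{lem}\label{joint}
The integral of $\chi_z$ is $Q(z)=\kappa z^\alpha e^z\varphi(z)$. Let $(U',G)$ have density $\chi_z/Q(z)$ and set $X'=z+G/H(U')$. Then $X'$ has the law of $X_k$ given $X_{k-1}=z$, and the law of $U'$ given $X'$ is $\nu_{X'}$.
\end{lem}
\begin{proof}
By~(\ref{kanter}), $tf_\alpha(t)=z\varphi(z)/b$ at $t=t(z)$. Also $t(z)^{-\alpha}=\alpha^{-\alpha}(z/\delta)^\delta$. Hence~(\ref{PPYkernel}) becomes
\[
\mathbb P(X_k\in dx\mid X_{k-1}=z)=\frac{K(x/z-1)\,\varphi(x)}{\kappa z^\alpha\varphi(z)}\,dx,\qquad x>z.
\]
Multiply by $\nu_x(du)$ and substitute $g=(x-z)H(u)$. The resulting probability density of $(u,g)$ is $\chi_z/(\kappa z^\alpha e^z\varphi(z))$.
\end{proof}

\subsection{The points $(u_0,u_1)$ and an event of probability $\Delta/Q(z)$}
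We need to locate, without inverting $H$, a point at which $\tau(u)-z$ is of order one. Set
\[
\omega=1+\frac2z,\qquad \hat y=\frac{\omega^\delta-1}{3\alpha\delta},\qquad
y_1=\begin{cases}\frac32\hat y,&\alpha\le1/2,\\[3pt]
\dfrac1c\Bigl[\Bigl(\dfrac{\omega}{1+a\hat y}\Bigr)^{b}-1\Bigr],&\alpha>1/2.\end{cases}
\]
Let $y_0=y_1/2$. For $i=0,1$ let $u_i=\sqrt{y_i/(1+y_i)}$ and $\tau_i=\tau(u_i)$.

\begin{lem}\label{points}
One has $\hat y\le y_1\le\frac94\hat y$ and $2\le\tau_1-z\lesssim1$.
\end{lem}
\begin{proof}
Let $A(y_*)=\omega$. By Lemma~\ref{H}(iii), $\hat y\le y_*\le\frac32\hat y$. In view of Lemma~\ref{H}(iv), it is enough to show that
\[
y_*\le y_1\le\tfrac94\hat y\qquad\mbox{and}\qquad A(y_1)-1\le\tfrac94(\omega-1).
\]
If $\alpha\le1/2$, the first claim is clear. With $w=\omega^\delta-1$,
\[
A(y_1)-1\le(1+\tfrac32w)^{1/\delta}-1\le(\tfrac32)^{1/\delta}\bigl((1+w)^{1/\delta}-1\bigr)\le\tfrac94(\omega-1),
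\]
where the middle inequality is seen by differentiating in $w$.

If $\alpha>1/2$, then $b<1$, $c<a$ and $ab/c=(1+\delta)/(1+\alpha)<1$. Let $\beta=(1+ay_*)/(1+a\hat y)$, which lies in $[1,3/2]$. Then $1+cy_1=(1+cy_*)\beta^b$, and $\beta^b-1\le b(\beta-1)$ gives
\[
0\le y_1-y_*\le\frac{ab}{c}\,\frac{1+cy_*}{1+a\hat y}\,(y_*-\hat y)\le\beta\,\frac{\hat y}2\le\frac34\hat y.
\]
This proves the first claim. Since $1+a\hat y\le A(\hat y)\le\omega$,
\[
A(y_1)=\omega\,\frac{1+ay_1}{1+a\hat y}\le\omega\Bigl(1+\frac54\,\frac{a\hat y}{1+a\hat y}\Bigr)\le\omega+\frac54(\omega-1).\qedhere
\]
\end{proof}

Define the explicit quantities
\[
\mu=\kappa z^\alpha e^{z-\tau_1}\Psi(u_1),\qquad d=\frac{y_1}{1+\delta y_1}\le\min\{y_1,1/\delta\}.
\]

\begin{lem}\label{coin}
Let $U\sim\nu_z$, and let $V$ be an independent uniform variable.
\begin{enumerate}
\item[(i)] For $0\le\Delta\le\mu$,
\[
\mathbb P\bigl(U\le u_1,\ V\le(\Delta/\mu)\,e^{\tau(U)-\tau_1}\bigr)=\Delta/Q(z).
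\]
In particular $\mu\le Q(z)$.
\item[(ii)] $\mu\gtrsim\delta^{-2}z^\alpha u_1$ for all $z$.
\item[(iii)] If $z<1$, then $\alpha y_1\ge1/3$ and $\mu\gtrsim(\delta d)^{-2}\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
The density of $U$ is $\kappa z^\alpha H(u)e^{z-\tau(u)}/Q(z)$, and $\tau(u)\le\tau_1$ for $u\le u_1$. So the probability in (i) equals $(\Delta/\mu)\kappa z^\alpha e^{z-\tau_1}\Psi(u_1)/Q(z)$, as claimed.

By Lemma~\ref{points}, $\mu\asymp\delta^{-2}z^\alpha\Psi(u_1)$. Now (ii) follows from $H\ge1$.

If $z<1$, then $y_1\ge\hat y\ge(\log\omega)/(3\alpha)\ge1/(3\alpha)$. Hence $u_1\ge1/2$ and $(1+y_1)(1+ay_1)\lesssim\alpha y_1^2$. Also
\[
z^\alpha H(u_1)=z^{-\delta}\tau_1\ge z^{-\delta}\ge\omega^\delta/3\ge(1+\alpha\delta y_1)/3.
\]
Lemma~\ref{H}(ii) then gives
\[
\mu\gtrsim\frac{(1+\alpha\delta y_1)(1+\delta y_1)}{\alpha\delta^2y_1^2}\ge\Bigl(1+\frac1{\delta y_1}\Bigr)^2=(\delta d)^{-2}.\qedhere
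\]
\end{proof}

\section{Stick-breaking representations for $(P_\ell)\sim\PK(\rho_\alpha,\gamma)$}
\subsection{An expression for $\chi_z$ as a six-component mixture}
Let $I_1=(0,u_0)$, $I_2=(u_0,u_1)$ and $I_3=(u_1,1)$. Set
\[
v_1=\max\{1,\tau_0^{-1/2}\},\qquad v_2=v_3=1,\qquad \sigma=\tau'(u_1)/2.
\]
The components are indexed by pairs $j=(i,\epsilon)$, with $i\in\{1,2,3\}$ and $\epsilon\in\{0,\alpha\}$. Define $h_{i,\epsilon}$ on $I_i$ by
\[
h_{1,\epsilon}(u)=\tau_0^\epsilon,\qquad
h_{2,\epsilon}(u)=\tau_1^\epsilon e^{-\epsilon L'(u_0)(u_1-u)},\qquad
h_{3,\epsilon}(u)=\tau_1^\epsilon e^{-\sigma(u-u_1)}.
\]
Define weights $M_j$ and probability densities $q_j$ on $I_i\times(0,\infty)$ by
\[
M_j=\frac{e}{1-\epsilon}K(v_i)\,v_i^\epsilon\int_{I_i}h_j,\qquad
q_j(u,g)=\frac{h_j(u)}{\int_{I_i}h_j}\,(1-\epsilon)g^{-\epsilon}e^{-g^{1-\epsilon}},
\]
and let $M=\sum_jM_j$. Each $q_j$ is the product of a uniform or truncated exponential density and a Weibull density. So the pair $\Theta_j$ of its two marginal quantile functions is elementary, and carries the uniform law on $(0,1)^2$ to $q_j$.

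Call a function of two variables \emph{monotone} if it is monotone in each variable, in a direction that does not depend on the other.

\begin{lem}\label{mixture}
Almost everywhere, $\chi_z=\sum_jM_jq_jr_j$, where each $r_j$ is an explicit product of at most six monotone functions on $I_i\times(0,\infty)$ with values in $[0,1]$.
\end{lem}
\begin{proof}
The ratio $v=g/\tau(u)$ is monotone. Let $E_{i,\alpha}=\{v\le v_i\}$ and $E_{i,0}=\{v>v_i\}$, and put
\begin{align}
r_j(u,g)={}&\I_{E_j}\times\min\Bigl\{1,\frac{v^\epsilon K(v)}{v_i^\epsilon K(v_i)}\Bigr\}\nonumber\\
&\times e^{\min(g,1)^{1-\epsilon}-1}\times e^{(g^{1-\epsilon}-1)_+-g}\times\frac{\tau(u)^\epsilon e^{z-\tau(u)}}{h_j(u)}.\label{rj}
\end{align}
The function $K$ is decreasing. The function $v^\alpha K(v)$ is increasing, because $1-(1+v)^{-b}$ is concave and vanishes at $0$. So the minimum is monotone, and on $E_j$ it equals its second argument. The third and fourth factors have product $e^{g^{1-\epsilon}-g-1}$. Since $v^\epsilon\tau^\epsilon=g^\epsilon$, it follows that $M_jq_jr_j=\chi_z\I_{E_j}$ on $I_i\times(0,\infty)$. Summing gives the identity.

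The first four factors are monotone with values in $[0,1]$. It remains to treat the last one.
\begin{itemize}
\item For $i=1$, it is the product of $(\tau/\tau_0)^\epsilon$ and $e^{z-\tau}$.
\item For $i=2$, it is the product of $e^{z-\tau}$ and $\exp\{\epsilon[L(u)-L(u_1)+L'(u_0)(u_1-u)]\}$. By convexity of $L$, the latter increases to $1$ on $I_2$.
\item For $i=3$, it equals $e^{z-\tau_1}\le1$ at $u_1$. Its logarithmic derivative is $\sigma-(1-\epsilon/\tau)\tau'\le0$, because $\tau\ge2$ and $\tau'\ge2\sigma$ on $I_3$.\qedhere
\end{itemize}
\end{proof}

The uniformity in our results comes from the next estimate.

\begin{prop}\label{mass}
There is an absolute constant $C_0$ such that, for all $\alpha\in(0,1)$ and $z>0$,
\[
\mu\le Q(z)\le M\le C_0\mu.
\]
\end{prop}
\begin{proof}
The first two inequalities follow from Lemmas~\ref{coin} and~\ref{mixture}. Since $(1-e^{-x})^{-\alpha}\le(1-e^{-x})^{-1}\le1+1/x$ and $b\ge\delta$,
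\begin{equation}\label{Kbound}
K(v)\le1+\frac1{\delta\log(1+v)}.
\end{equation}
In particular $K(v_i)\lesssim1/\delta$. Convexity of $\tau$ gives $\sigma\ge(\tau_1-z)/(2u_1)\ge1/u_1$. Also $v_1\tau_0=\max\{\tau_0,\tau_0^{1/2}\}\le\tau_1$. Hence every weight satisfies
\[
M_j\lesssim\delta^{-2}\tau_1^\alpha u_1.
\]
If $z\ge1$, then $\tau_1\lesssim z$, and $M\lesssim\mu$ by Lemma~\ref{coin}(ii). If $z<1$ and $\alpha\le1/2$, then $M\lesssim1\lesssim\mu$ by Lemma~\ref{coin}(iii).

Now suppose that $z<1$ and $\alpha>1/2$. By Lemma~\ref{coin}(iii), it suffices to show that $M_j\lesssim(\delta d)^{-2}$ for each $j$. Here $\tau_1\lesssim1$, $y_0\ge1/6$, $c\le2\delta$ and $c/b=\alpha(1+\alpha)\ge3/4$. By Lemma~\ref{H}(iv), $L(u)-b^{-1}\log(1+cy)$ is increasing. Since $dy/du=2u(1+y)^2$, this gives
\begin{align}
L'(u_0)&\ge\frac cb\,\frac{2u_0(1+y_0)^2}{1+cy_0}\gtrsim y_1d\ge d^2,\label{slope}\\
\log\frac{\tau_1}{\tau_0}&\ge\frac1b\log\frac{1+cy_1}{1+cy_0}\ge\frac cb\,\frac{y_1/2}{1+cy_1}\ge\frac d6.\label{drop}
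\end{align}
By~(\ref{drop}), $\tau_0\lesssim e^{-d/6}$. This has two consequences. First, $(v_1\tau_0)^\alpha\lesssim e^{-d/24}\lesssim1/d$. Second, $\log(1+v_1)\ge\max\{\log2,\frac12\log(1/\tau_0)\}\gtrsim d$, so that $K(v_1)\lesssim1/(\delta d)$ by~(\ref{Kbound}). Therefore
\[
M_{1,0}\lesssim\frac1{\delta d},\qquad M_{1,\alpha}\lesssim\frac1\delta\cdot\frac1{\delta d}\cdot\frac1d .
\]
Next, $u_1-u_0\le1-u_0^2\le2/y_1\le2/d$, so $M_{2,0}\lesssim1/(\delta d)$. Finally $\sigma=\tau_1L'(u_1)/2\ge L'(u_0)$. So $M_{2,\alpha}$, $M_{3,0}$ and $M_{3,\alpha}$ are all $\lesssim\delta^{-2}/L'(u_0)$, which is $\lesssim(\delta d)^{-2}$ by~(\ref{slope}). As $\delta d\le1$, the proof is complete.
\end{proof}

\subsection{Description of the map $\Phi_\alpha$}
Let $N$ be the least integer with $N\ge32M/\mu$. By Proposition~\ref{mass}, $32\le N\le32C_0+1$. Divide the unit square into $N^2$ equal square cells. We bound $r_j\circ\Theta_j$ on each cell $D$ by two numbers
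\[
r^-_{j,D}\le r_j\circ\Theta_j\le r^+_{j,D}.
\]
If $D$ touches the boundary of the unit square, take $r^-_{j,D}=0$ and $r^+_{j,D}=1$. Otherwise, evaluate each monotone factor of $r_j\circ\Theta_j$ at the four corners of $D$. Let $r^-_{j,D}$ be the product of the minima and $r^+_{j,D}$ the product of the maxima. Set
\[
M^-=N^{-2}\sum_{j,D}M_jr^-_{j,D},\qquad \Delta=N^{-2}\sum_{j,D}M_j(r^+_{j,D}-r^-_{j,D}).
\]

\begin{lem}\label{gap}
One has $0<\Delta\le\mu/2$ and $M^->0$.
\end{lem}
\begin{proof}
The oscillation of a monotone factor on an interior cell is the difference of its values at two opposite corners. These differences telescope along the diagonals parallel to that pair of corners. There are fewer than $2N$ such diagonals, and each contributes at most $1$.

The difference of two products of numbers in $[0,1]$ is at most the sum of the differences of the factors. There are at most six factors and fewer than $4N$ boundary cells. So $\sum_D(r^+_{j,D}-r^-_{j,D})\le16N$, and $\Delta\le16M/N\le\mu/2$. The boundary cells make $\Delta$ positive. Finally $M^-\ge Q(z)-\Delta\ge\mu/2$.
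\end{proof}

Given $z>0$, $u\in(0,1)$ and $\xi=(\xi^1,\ldots,\xi^8)\in(0,1)^8$, define $\Phi_\alpha(z,u,\xi)$ as follows.
\begin{enumerate}
\item[(a)] Use $\xi^1$ to choose $(j,D)$ with probability proportional to $M_j(r^+_{j,D}-r^-_{j,D})$. Use $(\xi^2,\xi^3)$ to choose a uniform point $w$ of $D$.
\item[(b)] Keep $(j,w)$ if all three of the following conditions hold:
\[
u\le u_1,\qquad \xi^4\le\frac\Delta\mu\,e^{\tau(u)-\tau_1},\qquad r^-_{j,D}+\xi^5(r^+_{j,D}-r^-_{j,D})\le r_j(\Theta_j(w)).
\]
\item[(c)] Otherwise, use $\xi^6$ to choose a new $(j,D)$ with probability proportional to $M_jr^-_{j,D}$. Use $(\xi^7,\xi^8)$ to choose a uniform point $w$ of this cell, and keep this $(j,w)$.
\item[(d)] With $(u',g)=\Theta_j(w)$, set $\Phi_\alpha(z,u,\xi)=(z+g/H(u'),\,u')$.
\end{enumerate}

\subsection{Description of $(W_k)$ for all $\alpha$ and all mixing distributions}
\begin{thm}\label{main}
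There is an absolute constant $C$ for which the following holds. Let $\alpha\in(0,1)$, and let $\gamma$ be any probability distribution on $(0,\infty)$, possibly a point mass. Let $T_0\sim\gamma$ and $X_0=\delta(\alpha/T_0)^{1/b}$.
\begin{enumerate}
\item[(i)] Let $U_0$ have law $\nu_{X_0}$ given $X_0$. Let $(\xi_k)$ be iid uniform on $(0,1)^8$, independent of $(X_0,U_0)$. Set
\begin{equation}\label{recursion}
(X_k,U_k)=\Phi_\alpha(X_{k-1},U_{k-1},\xi_k),\qquad W_k=(X_{k-1}/X_k)^{b}.
\end{equation}
Then $\tilde P_k=(1-W_k)\prod_{i<k}W_i$, $k\ge1$, is distributed as the size-biased permutation of $(P_\ell)\sim\PK(\rho_\alpha,\gamma)$.
\item[(ii)] Every evaluation of $\Phi_\alpha$ takes at most $C$ elementary operations.
\item[(iii)] If $U_0$ is not given, $(X_1,U_1)$ can be drawn from $X_0$ alone by rejection. Each trial takes at most $C$ elementary operations. Given $X_0$, the number of trials is geometric with mean at most $C$. The conclusion of (i) then holds with $\Phi_\alpha$ applied for $k\ge2$.
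\end{enumerate}
\end{thm}
\begin{proof}
Fix $z$, let $U\sim\nu_z$, and let $\xi$ be uniform and independent of $U$. By Lemmas~\ref{coin}(i) and~\ref{gap}, the first two conditions in (b) hold with probability $\Delta/Q(z)$. They are independent of $\xi^1,\xi^2,\xi^3,\xi^5$. So, for $w\in D$, the pair kept at (b) has sub-probability density
\[
\frac{\Delta}{Q(z)}\cdot\frac{M_j(r^+_{j,D}-r^-_{j,D})}{\Delta}\cdot\frac{r_j(\Theta_j(w))-r^-_{j,D}}{r^+_{j,D}-r^-_{j,D}}
=\frac{M_j\bigl(r_j(\Theta_j(w))-r^-_{j,D}\bigr)}{Q(z)}.
\]
On cells with $r^+_{j,D}=r^-_{j,D}$ the density and the right side both vanish.

By Lemma~\ref{mixture}, the total mass of this density is $1-M^-/Q(z)$. Hence (c) is reached with probability $M^-/Q(z)$, and it contributes the density $M_jr^-_{j,D}/Q(z)$. The sum of the two contributions is $M_jr_j(\Theta_j(w))/Q(z)$. By Lemma~\ref{mixture} again, $(u',g)$ has density $\chi_z/Q(z)$.

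Suppose now that, given $X_0,\ldots,X_{k-1}$, the angle $U_{k-1}$ has law $\nu_{X_{k-1}}$. Apply the above conditionally, with $z=X_{k-1}$. Lemma~\ref{joint} shows that $X_k$ has the correct transition law, and that $U_k$ has law $\nu_{X_k}$ given $X_0,\ldots,X_k$. By induction, $(t(X_k))$ is the chain~(\ref{PPYkernel}). Together with~(\ref{WX}), this proves (i).

The functions $H$, $L'$, $\Psi$, $K$, $\Theta_j$ and $r_j$, the points $u_0,u_1$, and the weights $M_j$ are all given by fixed elementary formulas. The integer $N$ is found by at most $32C_0+1$ comparisons, and there are $6N^2$ pairs $(j,D)$. This proves (ii).

For (iii), choose $j$ with probability $M_j/M$, draw $(u',g)$ from $q_j$, and accept it with probability $r_j(u',g)$. By Lemma~\ref{mixture}, the accepted pair has density $\chi_z/Q(z)$. By Proposition~\ref{mass}, the mean number of trials is $M/Q(z)\le C_0$. Lemma~\ref{joint} then starts the induction at $k=1$.
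\end{proof}

\begin{rem}
We have made no attempt to optimize constants, and the bound on $N$ from our proof is far too large for practical use. For simulation one would apply the rejection step in (iii) to every stick. It needs no grid, and its expected cost per stick is still bounded by an absolute constant.
\end{rem}

\subsection{Recovering $\mathbb P^{[m]}_\alpha(\lambda)$}
For real $\varrho$ and $\lambda>0$, let $\mathbb P^{[\varrho]}_\alpha(\lambda)$ be the mixture of the laws $\PD(\alpha|t)$ with density proportional to $t^\varrho e^{-\lambda t}f_\alpha(t)$. By \cite[Section 2]{James19}, conditioning $\PD(\alpha,\theta)$ on a sample size of $m$ at time $\lambda$ gives this law with $\varrho=m-\theta$. Theorem~\ref{main} and~(\ref{kanter}) give the next result.

\begin{cor}
If $\gamma(dt)=h(t)f_\alpha(t)dt$, then the initial pair $(X_0,U_0)$ in Theorem~\ref{main}(i) has density $h(t(x))H(u)e^{-xH(u)}$. In particular, the size-biased permutation of $\mathbb P^{[\varrho]}_\alpha(\lambda)$ is given by~(\ref{recursion}), started from the density proportional to
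\[
t(x)^\varrho e^{-\lambda t(x)}H(u)e^{-xH(u)},\qquad x>0,\ 0<u<1.
\]
After the initial draw, the cost of each stick is bounded independently of $\alpha$, $\varrho$ and $\lambda$.
\end{cor}

For $\varrho=m$ one may instead draw $T_0$ once from the representation in \cite[Section 2.2]{James19}, and start with Theorem~\ref{main}(iii). For $m=0,1$ the formulas of \cite{James19} remain simpler than ours.

\subsection{First passage of a stable subordinator}
Let $(S(s),s\ge0)$ be the stable subordinator with $S(1)\overset d=S_\alpha$. Let $\beta$ be a non-increasing $C^1$ barrier with $0<\beta(0+)<\infty$. Set $\eta=\inf\{s>0:S(s)>\beta(s)\}$ and $B(s)=s^{-1/\alpha}\beta(s)$.

\begin{cor}\label{passage}
The triple $(\eta,S(\eta-),S(\eta))$ can be sampled exactly from twelve uniform variables. This takes one evaluation each of $B^{-1}$, $\beta$ and $\beta'$, and a number of elementary operations bounded by an absolute constant.
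\end{cor}
\begin{proof}
We use the following facts from \cite{GLM} and \cite[Section 2]{Chi}. First, $B(\eta)\overset d=S_\alpha$. Given $\eta$, the barrier is crossed continuously with probability
\[
\frac{-\beta'(\eta)}{-\beta'(\eta)+\beta(\eta)/(\alpha\eta)}.
\]
Otherwise $S(\eta-)/\beta(\eta)$ has density proportional to $(1-w)^{-\alpha}f_\alpha(B(\eta)w)$ on $(0,1)$. The jump is then $(\beta(\eta)-S(\eta-))V^{-1/\alpha}$, with $V$ an independent uniform variable.

Draw $(X_0,U_0)$ by~(\ref{kanter}) and set $\eta=B^{-1}(t(X_0))$. Decide the type of crossing with a new uniform variable, which leaves the conditional law of $U_0$ unchanged. By~(\ref{PPYkernel}), the density above is that of $W_1$ given $T_0=B(\eta)$. So one application of $\Phi_\alpha$ gives $S(\eta-)=\beta(\eta)W_1$.
\end{proof}

\section{Algebraic stick-breaking in beta and gamma variables}\label{rational}
When $\alpha=1/2$, the result of Aldous and Pitman~\cite{AP} says that the increments of $1/(4T_k)$ are iid copies of $G_{1/2}$. Thus, under $\PD(1/2|t)$,
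\begin{equation}\label{AP}
W_1\overset d=(1+4tG_{1/2})^{-1}.
\end{equation}
We now ask how far algebraic formulas of this kind extend.

\subsection{Results for rational $\alpha=p/q$}
Let $1\le p<q$ be integers and $\alpha=p/q$. For $0<x_1\le x_2$ write $\mathrm B[x_1,x_2]=\mathrm{Beta}(x_1,x_2-x_1)$. A beta variable with second parameter $0$ equals $1$. Set
\[
j_i=\lfloor(i-1)q/p\rfloor+1,\qquad i=1,\ldots,p+1,
\]
so that $1=j_1<\cdots<j_{p+1}=q+1$. For $x\ge0$, let $\Pi_x$ be the law of a vector $Y=(Y_1,\ldots,Y_q)$ with independent coordinates, where
\[
Y_{j_i}\sim\mathrm B[x+j_i/q,\ x+i/p]\quad(1\le i\le p),\qquad Y_j\overset d=G_{x+j/q}\quad\mbox{for all other }j.
\]
Put $T(Y)=(q^qp^{-p}\prod_jY_j)^{-1/p}$. The moments $\mathbb E[S_\alpha^{-ps}]=\Gamma(1+qs)/\Gamma(1+ps)$ and Gauss's multiplication formula give
\begin{equation}\label{gauss}
T(Y)\overset d=S_{\alpha,px}\qquad\mbox{if }Y\sim\Pi_x.
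\end{equation}
Factorizations of this kind are classical, and also underlie~\cite{FLNT}.

We define a random update $Y\mapsto(W,Y')$, which does not depend on $x$. Let $n_i=j_{i+1}-j_i-1$. For $1\le i\le p$, take new independent variables
\[
\beta_i\sim\mathrm{Beta}\Bigl(\frac1p-\frac1q,\ \frac{i-1}p-\frac{j_i-1}q\Bigr),\qquad G^{(i)}\overset d=G_{n_i/q}\quad(\mbox{if }n_i>0).
\]
Set
\[
V_i=1-\beta_i(1-Y_{j_i}),\qquad C_i=Y_{j_i}/V_i,\qquad C_{p+1}=1,\qquad W=(V_1\cdots V_p)^{1/p}.
\]
If $n_i=0$, set $Y'_{j_i}=C_{i+1}$. If $n_i>0$, set
\[
Y'_{j_i}=\frac{C_{i+1}Y_{j_i+1}}{Y_{j_i+1}+G^{(i)}},\qquad Y'_{j_{i+1}-1}=Y_{j_i+1}+G^{(i)},
\]
and $Y'_j=Y_{j+1}$ for $j_i<j<j_{i+1}-1$. The form of $V_i$ is that of the sticks in \cite[Theorem 3.1]{James19}.

\begin{thm}\label{thmrational}
Let $\alpha=p/q$ and $\gamma(dt)=h(t)f_\alpha(t)dt$. Draw $Y^{(0)}$ from the law $h(T(Y))\Pi_0(dY)$, and iterate the update to obtain $(W_k,Y^{(k)})$, $k\ge1$. Then~(\ref{stick}) is distributed as the size-biased permutation of $\PK(\rho_\alpha,\gamma)$. For almost every $t$, drawing $Y^{(0)}$ from $\Pi_0$ conditioned on $T(Y)=t$ gives that of $\PD(\alpha|t)$.
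\end{thm}
\begin{proof}
Suppose that $Y\sim\Pi_x$. Write $x_1=x+j_i/q$, $x_2=x+(i-1)/p+1/q$ and $x_3=x+i/p$, so that $x_1\le x_2<x_3$. Then $(Y_{j_i},V_i-Y_{j_i},1-V_i)$ is Dirichlet with parameters $(x_1,x_2-x_1,x_3-x_2)$. Hence $C_i\sim\mathrm B[x_1,x_2]$ and $V_i\sim\mathrm B[x_2,x_3]$ are independent. In particular $C_1=1$. By Gauss's formula, $W\sim\mathrm B[px+\alpha,px+1]$.

For $1\le i\le p$ we therefore have $C_{i+1}\sim\mathrm B[x+j_{i+1}/q,\ x+i/p+1/q]$. If $n_i>0$, the sum $Y_{j_i+1}+G^{(i)}$ is a gamma variable of shape $x+j_{i+1}/q$. It is independent of the ratio
\[
\frac{Y_{j_i+1}}{Y_{j_i+1}+G^{(i)}}\sim\mathrm B[x+(j_i+1)/q,\ x+j_{i+1}/q].
\]
A product of independent $\mathrm B[s_1,s_2]$ and $\mathrm B[s_2,s_3]$ variables is $\mathrm B[s_1,s_3]$. So in both cases $Y'_{j_i}\sim\mathrm B[x+(j_i+1)/q,\ x+i/p+1/q]$. Thus $Y'\sim\Pi_{x+1/q}$, independently of $W$. Also $\prod_jY'_j=\prod_jY_j/\prod_iV_i$, which says that $T(Y')=WT(Y)$.

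Start from $\Pi_0$ and put $T_k=T(Y^{(k)})$. By induction and~(\ref{gauss}), the variables $W_1,\ldots,W_n,T_n$ are independent, with $W_k=T_k/T_{k-1}\sim\mathrm{Beta}(k\alpha,\delta)$ and $T_n\overset d=S_{\alpha,n\alpha}$. So $(T_k)$ has the law of the chain~(\ref{PPYkernel}) started from $S_\alpha$. Weighting by $h(T_0)$, or conditioning on $T_0$, changes the law of $Y^{(0)}$ and leaves the updates unchanged.
\end{proof}

\begin{rem}
For $\alpha=1/2$ this is the random walk of Aldous and Pitman. For $\alpha=2/3$, which lies outside the range of~\cite{FLNT}, let $\beta\sim\mathrm{Beta}(1/6,1/6)$ and $V=1-\beta(1-Y_2)$. The update is
\[
W=\sqrt{Y_1V},\qquad Y'=\Bigl(\frac{Y_2}V,\ \frac{Y_3}{Y_3+G_{1/3}},\ Y_3+G_{1/3}\Bigr).
\]
\end{rem}

\subsection{A characterization of $\alpha=1/2$}
Theorems~\ref{main} and~\ref{thmrational} both use a latent state in addition to the remaining mass, whereas~(\ref{AP}) does not. For algebraic formulas this cannot be avoided. Recall that a map is \emph{semi-algebraic} if its graph is defined by finitely many polynomial equations and inequalities. Beta and uniform variables are rational functions of gamma variables, so the next result covers them too.

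\begin{thm}\label{nogo}
Let $\alpha\in(0,1)$, and let $J\subset(0,\infty)$ be a nonempty open interval. The following are equivalent.
\begin{enumerate}
\item[(i)] There are a vector $Z=(Z_1,\ldots,Z_n)$ of independent gamma variables with fixed shapes, and a semi-algebraic map $\phi:J\times(0,\infty)^n\to(0,1)$, such that for almost every $t\in J$, $\phi(t,Z)$ has the law of $W_1$ under $\PD(\alpha|t)$.
\item[(ii)] $\alpha=1/2$.
\end{enumerate}
\end{thm}

We need a property of the density of $S_\alpha^{-\alpha}$. This density is the restriction to $(0,\infty)$ of the entire function of finite order
\[
\Lambda(w)=\sum_{l\ge0}\frac{(-w)^l}{l!\,\Gamma(1-\alpha-\alpha l)},\qquad \Lambda(t^{-\alpha})=\frac{t^{1+\alpha}f_\alpha(t)}{\alpha}.
\]

\begin{lem}\label{zeros}
If $\alpha\ne1/2$, then $\Lambda$ has infinitely many complex zeros.
\end{lem}
\begin{proof}
Suppose not. By Hadamard's theorem, $|\Lambda|=|P|e^R$ on the real line, where $P$ and $R$ are polynomials and $R$ is real. Since $H$ increases from $H(0+)=1$, we have $\log\varphi(x)\sim-x$ as $x\to\infty$. By~(\ref{kanter}), $-\log\Lambda(w)$ is then asymptotic to a positive multiple of $w^{1/\delta}$ as $w\to+\infty$. So $1/\delta=\deg R$ is an integer, and $\alpha\ge1/2$.

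For $\alpha>1/2$, Zolotarev's duality~\cite{Zol} says that $\alpha\Lambda$ is, on the whole real line, the density of a spectrally negative stable law of index $1/\alpha<2$. That law has infinite variance. But a density of the form $|P|e^R$ has finite moments of all orders, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nogo}]
By~(\ref{AP}), (ii) implies (i). Assume (i). Shrinking $J$, we may suppose that it is bounded and lies to the right of some $t_0>0$. By~(\ref{PPYkernel}), for almost every $t\in J$,
\begin{equation}\label{recip}
\mathbb E\bigl[(1-\phi(t,Z))^\alpha\,\I_{\{t\phi(t,Z)\le t_0\}}\bigr]=\frac{\mathbb P(S_\alpha\le t_0)}{\Gamma(\delta)\,\Lambda(t^{-\alpha})}.
\end{equation}
Let $a_1,\ldots,a_n$ be the shapes of $Z$. The left side is a constant multiple of $\int\psi(t,x)dx$, where $x=(x_0,\ldots,x_n)$,
\[
\psi(t,x)=\I_{\mathcal A}(t,x)\,x_0^{\alpha-1}\prod_{i=1}^nx_i^{a_i-1}e^{-x_i},
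\]
and $\mathcal A$ is the semi-algebraic set defined by
\[
t\in J,\qquad x_i>0\ \ (0\le i\le n),\qquad x_0<1-\phi(t,x_1,\ldots,x_n),\qquad t\phi(t,x_1,\ldots,x_n)\le t_0.
\]

We use three facts from Bernstein's theory of holonomic distributions~\cite{Bernstein}, see \cite[Sections 2 and 3]{Oaku}.
\begin{itemize}
\item For real polynomials $P_l$, the distribution $\prod_l(P_l)_+^{s_l}$ is holonomic at every $s$ near which it is holomorphic in $s$. Here $(P)_+^0=\I_{\{P>0\}}$.
\item Holonomicity is preserved by finite sums, and by multiplication by the exponential of a polynomial.
\item If $\psi(t,x)$ is holonomic, there are differential operators with polynomial coefficients, $\mathcal L(t,\partial_t)\ne0$ and $\mathcal L_i(t,x,\partial_t,\partial_x)$, such that $\mathcal L\psi=\sum_i\partial_{x_i}\mathcal L_i\psi$.
\end{itemize}
Off a null set, $\I_{\mathcal A}$ is a finite sum of products of indicators $\I_{\{P>0\}}$. The holomorphy condition holds by H\"older's inequality, because the powers of the $x_i$ exceed $-1$ and small negative powers of a nonzero polynomial are locally integrable. So $\psi$ is holonomic.

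Now $\psi$ has bounded support in $(t,x_0)$ and decays exponentially in the other variables. Integrating the last identity over $x$ therefore gives $\mathcal L\int\psi\,dx=0$ as a distribution in $t$. By~(\ref{recip}), $\mathcal L$ annihilates $1/\Lambda(t^{-\alpha})$ on $J$.

Substitute $t=e^s$. By analytic continuation, the meromorphic function $1/\Lambda(e^{-\alpha s})$ satisfies the transformed equation on all of $\mathbb C$. It can have a pole at $s$ only if $e^s$ is a root of the leading coefficient of $\mathcal L$. Each zero $w$ of $\Lambda$ gives a pole with $|e^s|=|w|^{-1/\alpha}$. So the zeros of $\Lambda$ have only finitely many moduli, and hence are finite in number. Lemma~\ref{zeros} gives $\alpha=1/2$.
\end{proof}

\begin{rem}
Theorem~\ref{nogo} concerns semi-algebraic maps only. We have not decided whether the single rejection step in Theorem~\ref{main}(iii) can be replaced by a formula of bounded length that also uses $\exp$, $\log$ and $\sin$. By the proof of Theorem~\ref{main}, it would be enough to produce from $z$ and finitely many uniform variables, by such a formula, an event of probability $\mu/Q(z)$.
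\end{rem}

\end{document}
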